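\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{obs}[thr]{Observation}
\newtheorem{prob}[thr]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\fvs}{\mathrm{fvs}}

\title{Induced forests in $5$-connected planar graphs:\\ random $4$-colourings and the ratio $3/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Albertson-Berman conjecture, that half of the vertices of a planar graph can be chosen to induce a forest, was disproved in 2026. It fails for $4$-connected graphs and remains open for $5$-connected ones. We prove that every $5$-connected planar graph on $n$ vertices has an induced forest on more than $3n/7$ vertices. For this class, this improves the bound $2n/5$ given by Borodin's theorem of 1979. The main ingredient holds for every planar triangulation: in a uniformly random proper $4$-colouring, on average more than one seventh of the edges lie on no bichromatic cycle. For arbitrary triangulations, we obtain the bound $3n/7$ up to an error term that depends only on the induced $4$-cycles.
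\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $a(G)$ for the largest order of an induced forest in $G$, and $\fvs(G)=|V(G)|-a(G)$ for the smallest order of a feedback vertex set. A cycle in a properly coloured graph is \textit{bichromatic} if its vertices use only two colours.

Borodin~\cite{B79} proved that every planar graph has a proper $5$-colouring without bichromatic cycles. The two largest colour classes show that $a(G)\geq \frac25|V(G)|$. For almost fifty years, the expected answer was the following.

\begin{conj}[Albertson and Berman~\cite{AB79}]
\label{conj:AB}
Every planar graph $G$ satisfies $a(G)\geq |V(G)|/2$.
\end{conj}

By a theorem of Stein~\cite{S71}, the inequality holds for triangulations with a Hamiltonian dual. These include the triangulations of maximum degree at most $6$, by Kardo\v{s}~\cite{K20}, and the Eulerian triangulations, by the recent proof of Barnette's conjecture~\cite{O26}. For planar graphs with $m$ edges and girth at least $g$, Dross, Montassier and Pinlou~\cite{DMP16} conjectured that $\fvs(G)\leq m/g$. This was recently proved by Chen, Li and Wang~\cite{CLW26}.

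Conjecture~\ref{conj:AB} itself is false, as Jung~\cite{J26} and Makarov~\cite{M26} showed. Cames van Batenburg, Goedgebeur and Jooken~\cite{CGJ26} then found planar graphs with $a(G)=\frac{25}{52}|V(G)|$, as well as infinitely many $4$-connected counterexamples. They asked for better bounds on the ratio, and whether the conjecture survives for $5$-connected graphs. Stein's theorem does not settle this case, since Walther~\cite{W65} constructed a $5$-connected triangulation with a nonhamiltonian dual. Our main result is a lower bound for this remaining class.

\begin{thr}
\label{th:main}
Every $5$-connected planar graph $G$ on $n$ vertices has two disjoint induced forests that together contain more than $6n/7$ vertices. In particular, $a(G)>3n/7$.
\end{thr}

We use four colours instead of five. Bichromatic cycles are then unavoidable in general, but many edges can be kept off all of them. This needs no connectivity assumption.

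\begin{thr}
\label{th:random}
Let $G$ be a planar triangulation on $n\geq4$ vertices. In a uniformly random proper $4$-colouring of $G$, the expected number of edges that lie on no bichromatic cycle is at least $(3n+18)/7$.
\end{thr}

The proof rests on a dichotomy at each vertex of small degree. If the Kempe chains passing the vertex can be switched independently, then the vertex often sees some colour exactly once, and the corresponding edge lies on no bichromatic cycle. If they cannot, then one chain passes on both sides of an edge, and the same conclusion follows. Analysing Kempe chains around a ring goes back to Birkhoff~\cite{B13}, and linear relations between the numbers of colourings with given patterns on a ring go back to Birkhoff and Lewis~\cite{BL46}. The only substantial results used in the proofs of Theorems~\ref{th:main} and~\ref{th:random} are the Four Colour Theorem (see~\cite{RSST97}) and the theorem of Chen, Li and Wang.

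Our results do not decide Conjecture~\ref{conj:AB} for $5$-connected graphs, and they do not give the ratio $3/7$ for all planar graphs. For general triangulations we lose a term that depends on the induced $4$-cycles (Theorem~\ref{th:general}).

In Section~\ref{sec:loops}, we set up the switching argument, and in Section~\ref{sec:vertex} we apply it to vertices of degree at most $7$. We prove Theorem~\ref{th:random} in Section~\ref{sec:count} and deduce Theorem~\ref{th:main} in Section~\ref{sec:forests}. Section~\ref{sec:open} lists some open problems.

\section{Labellings, loops and free edges}
\label{sec:loops}

In Sections~\ref{sec:loops}--\ref{sec:count}, $G$ is a plane triangulation on $n\geq4$ vertices and $G^*$ is its dual. Every vertex $v$ of $G$ has degree $d(v)\geq3$.

We first recall Tait's correspondence. A \textit{labelling} gives each edge of $G$ a label from $\{1,2,3\}$ so that every face has all three labels. Identify the four colours with the elements of $\mathbb Z_2^2$ and the labels with its nonzero elements. A proper colouring $\varphi$ yields the labelling $uv\mapsto\varphi(u)+\varphi(v)$. Conversely, the labels of any labelling sum to zero around every face, and hence around every cycle. So every labelling comes from exactly four colourings. A cycle is bichromatic precisely when all its edges have the same label.

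Labellings exist by the Four Colour Theorem. All probabilities and expectations below refer to a uniformly random labelling.

Fix a label $i$. The edges of $G^*$ whose label is not $i$ form disjoint cycles, which together visit every face of $G$. We call them the \textit{$i$-loops}, and we view them as simple closed curves in the plane. To \textit{switch} an $i$-loop is to exchange the two labels on its edges. The result is a labelling with the same edges of label $i$ and the same $i$-loops. An edge of label $i$ is \textit{free} if its two faces lie on the same $i$-loop.

\begin{lem}
\label{lem:free}
A free edge lies on no bichromatic cycle.
\end{lem}
\begin{proof}
Let $e$ have label $i$ and lie on a bichromatic cycle $C$. All edges of $C$ have label $i$, so no $i$-loop crosses $C$. The two faces of $e$ are on opposite sides of $C$, and therefore on different $i$-loops.
\end{proof}

The \textit{word} at a vertex $v$ is the cyclic sequence of labels around $v$. Consecutive letters are different. We consider words up to rotation, reflection and renaming of the labels.

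Suppose that $i$ occurs $k\geq1$ times at $v$. These $k$ edges divide the faces around $v$ into $k$ intervals, which we call the \textit{$i$-fans} at $v$. An edge at $v$ is an \textit{inner edge} of an $i$-fan if its label is not $i$ and both its faces belong to the fan. The \textit{size} of a fan is its number of inner edges, which is at least $1$. Each $i$-fan lies on a single $i$-loop. Switching an $i$-loop changes the word at $v$ exactly on the inner edges of the $i$-fans that lie on this loop. An $i$-fan is \textit{isolated} if no other $i$-fan at $v$ lies on its loop.

An edge is \textit{pendant at $v$} if it is incident with $v$ and its label occurs only once at $v$.

\begin{obs}
\label{obs:fans}
Suppose that $i$ occurs $k$ times at $v$.
\begin{enumerate}
\item[(a)] If $k=1$, then the edge of label $i$ at $v$ is free.
\item[(b)] If $k=2$, then either both $i$-fans are isolated and neither edge of label $i$ at $v$ is free, or the two fans lie on one loop and both edges are free.
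\item[(c)] If $k=3$, then the $i$-fans lie on three, two or one loops. The number of free edges of label $i$ at $v$ is then $0$, $1$ or $3$, and the number of non-isolated $i$-fans is $0$, $2$ or $3$, respectively.
\end{enumerate}
\end{obs}

Indeed, such an edge is free exactly when the fans on its two sides lie on the same loop, and for $k\leq3$ any two $i$-fans are neighbours.

A \textit{marked labelling} at $v$ is a triple $(\lambda,i,\Phi)$, where $\lambda$ is a labelling and $\Phi$ is an $i$-fan at $v$ in $\lambda$.

\begin{obs}
\label{obs:switch}
Switching the $i$-loop through $\Phi$, while keeping $i$ and $\Phi$, is an involution on the marked labellings at $v$. If $\Phi$ is isolated, it changes the word at $v$ only on the inner edges of $\Phi$.
\end{obs}

We use this as follows. If switching turns every isolated fan of one kind into a fan of a second kind, then the expected number of isolated fans of the first kind is at most the expected number of fans of the second kind.

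\section{Pendant edges at vertices of degree at most $7$}
\label{sec:vertex}

Let $\ell(v)$ be the expected number of edges that are pendant at $v$. Let the random variable $h(v)$ count the free edges at $v$ that are not pendant at $v$. Write $\E[h(v)]=f(v)+g(v)$, where $f(v)$ is the contribution of the labellings with no pendant edge at $v$, and $g(v)$ is the contribution of the other labellings.

\begin{lem}
\label{lem:vertex}
For every vertex $v$, we have
\[
\begin{array}{rcll}
\ell(v)&=&3&\quad\text{if }d(v)=3,\\
3\ell(v)+f(v)&\geq&4&\quad\text{if }d(v)=4,\\
\ell(v)&=&1&\quad\text{if }d(v)=5,\\
11\ell(v)+2f(v)&\geq&6&\quad\text{if }d(v)=6,\\
3\ell(v)+f(v)&\geq&1&\quad\text{if }d(v)=7.
\end{array}
\]
\end{lem}
\begin{proof}
Write $\ell=\ell(v)$ and $f=f(v)$. Each label occurs at most $\lfloor d(v)/2\rfloor$ times at $v$. The multiplicities of the labels are therefore $(1,1,1)$ for degree $3$ and $(2,2,1)$ for degree $5$, which settles these cases. In the other cases, we apply Observation~\ref{obs:switch} and bound the number of non-isolated fans by Observation~\ref{obs:fans}.

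\medskip
\noindent\textit{Degree $4$.} The word is $1213$ with probability $\ell/2$, and $1212$ otherwise. The word $1212$ has four fans, of which $h(v)$ are not isolated. Switching an isolated one gives the word $1213$, marked at one of the two fans of its repeated label. Hence $4(1-\ell/2)-f\leq 2\cdot\ell/2$, that is, $3\ell+f\geq4$.

\medskip
\noindent\textit{Degree $6$.} The possible words are
\[
S=123123,\qquad T=121323,\qquad L=121213,\qquad Z=121212.
\]
To see this, note that a word in which some label occurs three times is $L$ or $Z$. Otherwise each label occurs twice. As there are three odd positions, some label occupies an odd and an even position. These positions must be opposite, and the word is $S$ or $T$.

Only $L$ has a pendant edge, so it has probability $\ell$. Let $s,t,z$ be the probabilities of $S,T,Z$, and let $f_S,f_T,f_Z$ be their contributions to $f$.

The word $S$ has six fans, all of size $2$, and $h(v)$ of them are not isolated. Switching an isolated one turns $1\,23\,1\,23$ into $1\,32\,1\,23$. This is the word $T$, which has two fans of size $2$. Thus
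\begin{equation}
\label{eq:S}
6s-f_S\leq 2t.
\end{equation}
The word $T$ has two fans of size $3$. They belong to different labels, and each non-isolated one accounts for two free edges. Switching an isolated one turns $1\,2\,1\,323$ into $1\,2\,1\,232$. This is the word $L$, which has one fan of size $3$. Thus
\begin{equation}
\label{eq:T}
2t-f_T/2\leq\ell.
\end{equation}
The word $Z$ has six fans, and at most $2h(v)$ of them are not isolated. Switching an isolated one gives $L$, marked at the unique fan whose only inner edge is the pendant edge. Thus
\begin{equation}
\label{eq:Z}
6z-2f_Z\leq\ell.
\end{equation}
Applying first \eqref{eq:S} and \eqref{eq:Z}, and then \eqref{eq:T}, we obtain
\[
6=6(s+t+\ell+z)\leq 8t+7\ell+f_S+2f_Z\leq 11\ell+f_S+2f_T+2f_Z\leq 11\ell+2f.
\]

\medskip
\noindent\textit{Degree $7$.} The multiplicities are $(3,3,1)$ with probability $\ell$, and $(3,2,2)$ otherwise. A label that occurs three times has fans of sizes $1,1,2$. Call its two fans of size $1$ \textit{short}. A word with multiplicities $(3,2,2)$ has two short fans. Their inner edges have different labels, because the fan of size $2$ contains each of the other two labels once. At most $2h(v)$ of the short fans are not isolated. Switching an isolated one gives a word with multiplicities $(3,3,1)$, marked at one of its four short fans. Hence $2(1-\ell)-2f\leq4\ell$, that is, $3\ell+f\geq1$.
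\end{proof}

\section{More than one seventh of the edges are free on average}
\label{sec:count}

Before summing the inequalities of Lemma~\ref{lem:vertex}, we must control the edges that are pendant at both ends. Fix an edge $e=uv$. Let $D_e$ be the event that $e$ is pendant at both $u$ and $v$. Let $A_v$ be the event that $e$ is pendant at $v$ but not at $u$, and define $A_u$ symmetrically. For a labelling in $D_e$, put
\[
N(u)=\sum_i\bigl(2^{k_i-1}-1\bigr),
\]
where $i$ runs over the two labels other than that of $e$, and $k_i$ is the number of $i$-loops that visit a face at $u$. Define $N(v)$ in the same way.

\begin{lem}
\label{lem:pair}
We have $\PP(A_v)\geq\E[\one_{D_e}N(u)]$.
\end{lem}
\begin{proof}
Consider a labelling in $D_e$. Let $e$ have label $c$, let $i\neq c$, and let $j$ be the third label. Number the edges at $u$ in cyclic order as $e_0=e,e_1,\dots,e_{d(u)-1}$. The labels of $e_1,\dots,e_{d(u)-1}$ alternate between $i$ and $j$.

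Let $K$ be the $i$-loop that crosses $e$. It crosses $e$ exactly once, so it separates $u$ from $v$. Let $K'$ be one of the other $k_i-1$ loops of label $i$ that visit a face at $u$. The curve $K$ is disjoint from $K'$ and does not enter any face visited by $K'$. Hence all these faces lie on the same side of $K$ as $u$, and none of them is incident with $v$.

Now switch any nonempty set of these $k_i-1$ loops. The labels at $v$ do not change. At $u$, at least one label $j$ becomes $c$, and the labels $i$ stay in place. The new labelling therefore belongs to $A_v$.

It remains to show that the new labelling determines $i$, the set of switched loops and the original labelling. The label $i$ still occupies all odd positions or all even positions among $1,\dots,d(u)-1$. The label $j$ now occupies a proper subset of the remaining positions. Together with the label $c$ of $e$, this identifies $i$. The switched loops are exactly the $i$-loops that cross an edge of label $c$ at $u$ other than $e$. Switching them again recovers the original labelling. So the number of labellings in $A_v$ is at least the sum of $N(u)$ over all labellings in $D_e$.
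\end{proof}

\begin{lem}
\label{lem:N}
The following hold for every labelling in $D_e$.
\begin{enumerate}
\item[(a)] If $d(u)=6$, then $N(u)+h(u)\geq3$ and $N(u)+2h(u)\geq4$.
\item[(b)] If $d(u)\in\{4,5,7\}$, then $2N(u)+h(u)\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
By Observation~\ref{obs:fans}, a label that occurs twice at $u$ contributes $(1,0)$ or $(0,2)$ to the pair $(N(u),h(u))$. A label that occurs three times contributes $(3,0)$, $(1,1)$ or $(0,3)$. In (a) there is one label of each kind. In (b) some label occurs two or three times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
Let $b$ be the number of free edges. By Lemma~\ref{lem:free}, it suffices to prove that $14\,\E[b]\geq6n+36$. We assign three numbers to each vertex $v$ according to its degree.
\[
\begin{array}{c|cccccc}
d(v)&3&4&5&6&7&\geq8\\ \hline
p_v&5&9&9&11&9&0\\
r_v&3&3&3&2&3&0\\
q_v&0&1&1&2&1&0
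\end{array}
\]
A free edge receives weight $p_v$ from each end $v$ at which it is pendant, and weight $r_v$ from each end $v$ at which it is not. All other edges have weight $0$. Let $w(e)$ be the weight of $e$ and let $W=\sum_e w(e)$.

Pendant edges are free, so the expected weight given by $v$ is $p_v\ell(v)+r_v(f(v)+g(v))$. If $d(v)\leq7$, this is at least $24-3d(v)+2g(v)$ by Lemma~\ref{lem:vertex}. If $d(v)\geq8$, it is $0\geq24-3d(v)$. Since the degrees sum to $6n-12$, we obtain
\begin{equation}
\label{eq:lower}
\E[W]\geq 6n+36+2\sum_{d(v)\leq7}g(v).
\end{equation}

We claim that every edge $e=uv$ satisfies
\begin{equation}
\label{eq:edge}
\E[w(e)]\leq14\,\PP(e\text{ is free})+\E\bigl[\one_{D_e}\bigl(q_uh(u)+q_vh(v)\bigr)\bigr].
\end{equation}
Put $\delta=p_u+p_v-14$, $\sigma_u=14-p_u-r_v$ and $\sigma_v=14-p_v-r_u$, and note that $\sigma_u,\sigma_v\geq0$. The weight of $e$ is $14+\delta$ on $D_e$, it is $14-\sigma_u$ on $A_u$, and it is $14-\sigma_v$ on $A_v$. In all other labellings it is at most $6$. Using Lemma~\ref{lem:pair} at both ends, we get
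\begin{align*}
\E[w(e)]-14\,\PP(e\text{ is free})
&\leq\delta\,\PP(D_e)-\sigma_v\PP(A_v)-\sigma_u\PP(A_u)\\
&\leq\E\bigl[\one_{D_e}\bigl(\delta-\sigma_vN(u)-\sigma_uN(v)\bigr)\bigr].
\end{align*}
So \eqref{eq:edge} follows once we show that every labelling in $D_e$ satisfies
\begin{equation}
\label{eq:cases}
\delta\leq\bigl(\sigma_vN(u)+q_uh(u)\bigr)+\bigl(\sigma_uN(v)+q_vh(v)\bigr).
\end{equation}
Both brackets are nonnegative, so we may assume that $\delta>0$. Then both degrees are at most $7$. Up to symmetry, three cases remain.
\begin{itemize}
\item If $d(u)=d(v)=6$, then $\delta=8$ and $\sigma_u=\sigma_v=1$. Each bracket is at least $4$ by Lemma~\ref{lem:N}(a).
\item If $d(u)=6\neq d(v)$, then $\delta\leq6$ and $\sigma_v\geq3$. The first bracket is at least $2(N(u)+h(u))\geq6$ by Lemma~\ref{lem:N}(a).
\item If neither degree is $6$, then $\delta>0$ forces $d(u),d(v)\in\{4,5,7\}$. Here $\delta=4$ and $\sigma_u=\sigma_v=2$. Each bracket is at least $2$ by Lemma~\ref{lem:N}(b).
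\end{itemize}
This proves \eqref{eq:cases} and hence \eqref{eq:edge}.

A vertex of degree $6$ has at most one pendant edge, and a vertex of degree $4$, $5$ or $7$ has at most two. Thus $\sum_{e\ni v}\E[\one_{D_e}q_vh(v)]\leq2g(v)$ if $d(v)\leq7$, while this sum is zero if $d(v)\geq8$. Summing \eqref{eq:edge} over all edges gives
\[
\E[W]\leq14\,\E[b]+2\sum_{d(v)\leq7}g(v).
\]
Comparing this with \eqref{eq:lower} completes the proof.
\end{proof}

\section{Induced forests on more than $3n/7$ vertices}
\label{sec:forests}

We now recall the theorem of Chen, Li and Wang, in the form that takes bridges into account.

\begin{thr}[Chen, Li and Wang~\cite{CLW26}]
\label{th:CLW}
If $H$ is a planar graph of girth at least $\gamma$ with $m$ edges, of which $\beta$ are bridges, then $\fvs(H)\leq(m-\beta)/\gamma$.
\end{thr}

Let $\tau(G)$ be the minimum size of a set of edges that contains an edge of every induced $4$-cycle of $G$.

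\begin{thr}
\label{th:general}
Every planar triangulation $G$ on $n\geq4$ vertices has two disjoint induced forests that together contain at least $\frac{6n}{7}+\frac{10}{21}-\frac{\tau(G)}{9}$ vertices. In particular,
\[
a(G)\geq\frac{3n}{7}+\frac{5}{21}-\frac{\tau(G)}{18}.
\]
\end{thr}
\begin{proof}
By Theorem~\ref{th:random}, some proper $4$-colouring of $G$ has at most
\[
3n-6-\frac{3n+18}{7}=\frac{18n-60}{7}
\]
edges on bichromatic cycles. Let $H_1,\dots,H_6$ be the subgraphs induced by the six pairs of colour classes. They are bipartite and their edge sets partition $E(G)$. An edge of $H_k$ is a bridge of $H_k$ exactly when it lies on no bichromatic cycle.

Let $X$ be a set of $\tau(G)$ edges meeting all induced $4$-cycles. Every $4$-cycle of $H_k$ is induced in $G$, because its opposite vertices have equal colours. Form $H_k'$ by replacing each edge of $X\cap E(H_k)$ with a path of length $3$. Then $H_k'$ is planar and has girth at least $6$. Each replacement adds at most two edges that are not bridges. Moreover, $\fvs(H_k)\leq\fvs(H_k')$, since a new vertex in a feedback vertex set can be exchanged for an end of the edge that it subdivides. Theorem~\ref{th:CLW} now yields
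\[
\sum_{k=1}^6\fvs(H_k)\leq\frac16\left(\frac{18n-60}{7}+2\tau(G)\right)=\frac{3n-10}{7}+\frac{\tau(G)}{3}.
\]
The six subgraphs form three pairs, each of which partitions $V(G)$. For one of these pairs, the two feedback vertex sets together have at most $\frac n7-\frac{10}{21}+\frac{\tau(G)}9$ vertices. Deleting them leaves the required forests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Add edges to $G$ to obtain a triangulation $G'$, which is again $5$-connected. An induced $4$-cycle in a triangulation has a vertex on each side, so its four vertices form a cutset. Hence $\tau(G')=0$. Apply Theorem~\ref{th:general} to $G'$, and note that a set inducing a forest in $G'$ also induces a forest in $G$.
\end{proof}

The constant $3/7$ cannot be replaced by one larger than $1/2$, even for large graphs.

\begin{obs}
There are infinitely many $5$-connected planar graphs $G$ with $a(G)\leq|V(G)|/2$.
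\end{obs}

To see this, take an even number $k\geq2$ of concentric $5$-cycles, join consecutive cycles as in an antiprism, and cap each end with a vertex adjacent to its cycle. The resulting triangulation has $n=5k+2$ vertices. It is the dual of a fullerene and is therefore $5$-connected~\cite{D03}. Let $F$ be a nonempty set that induces a forest. The edges leaving $F$ form a bipartite planar graph, so
\[
\sum_{v\in F}d(v)\leq(2n-4)+2(|F|-1).
\]
The vertices of degree $5$ form two wheels, each with at most four vertices in $F$. All other vertices have degree $6$. Hence $6|F|-8\leq2n-6+2|F|$, so $|F|\leq(n+1)/2$. As $n$ is even, $|F|\leq n/2$.

\section{Open problems}
\label{sec:open}

Three questions arise directly from the proofs.

\begin{prob}
Can the term $\tau(G)/18$ be removed from Theorem~\ref{th:general}? This would give $a(G)>\frac37|V(G)|$ for every planar graph $G$.
\end{prob}

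\begin{prob}
Determine the largest $\beta$ such that every planar triangulation on $n$ vertices has a proper $4$-colouring with at least $\beta n$ edges on no bichromatic cycle. Theorem~\ref{th:random} gives $\beta\geq3/7$, and the argument of Section~\ref{sec:forests} gives the ratio $(15+\beta)/36$ for $5$-connected planar graphs.
\end{prob}

\begin{prob}
The infimum of $a(G)/|V(G)|$ over all $5$-connected planar graphs lies between $3/7$ and $1/2$. Is it equal to $1/2$? This is the question on $5$-connected counterexamples raised in~\cite{CGJ26}.
\end{prob}

\begin{thebibliography}{99}
\bibitem{AB79} M.~O. Albertson and D.~M. Berman. A conjecture on planar graphs. In \textit{Graph Theory and Related Topics} (J.~A. Bondy and U.~S.~R. Murty, eds.), Academic Press, 1979.
\bibitem{B13} G.~D. Birkhoff. The reducibility of maps. \textit{Amer. J. Math.} 35 (1913), 115--128.
\bibitem{BL46} G.~D. Birkhoff and D.~C. Lewis. Chromatic polynomials. \textit{Trans. Amer. Math. Soc.} 60 (1946), 355--451.
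\bibitem{B79} O.~V. Borodin. On acyclic colorings of planar graphs. \textit{Discrete Math.} 25 (1979), 211--236.
\bibitem{CGJ26} W.~Cames van Batenburg, J.~Goedgebeur and J.~Jooken. Counterexamples to the Albertson-Berman conjecture: minimum order, connectivity and an improved ratio bound. arXiv:2608.23260, 2026.
\bibitem{CLW26} S.~Chen, J.~Li and Z.~Wang. Frustration index of a signed planar graph and the feedback vertex set. arXiv:2607.17983, 2026.
\bibitem{D03} T.~Do\v{s}li\'c. Cyclical edge-connectivity of fullerene graphs and $(k,6)$-cages. \textit{J. Math. Chem.} 33 (2003), 103--112.
\bibitem{DMP16} F.~Dross, M.~Montassier and A.~Pinlou. A lower bound on the order of the largest induced forest in planar graphs with high girth. \textit{Discrete Appl. Math.} 214 (2016), 99--107.
\bibitem{J26} H.~Jung. A 15/31 counterexample family to the Albertson-Berman conjecture. arXiv:2608.17350, 2026.
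\bibitem{K20} F.~Kardo\v{s}. A computer-assisted proof of the Barnette-Goodey conjecture: not only fullerene graphs are Hamiltonian. \textit{SIAM J. Discrete Math.} 34 (2020), 62--100.
\bibitem{M26} M.~Makarov. A counterexample to the Albertson-Berman conjecture about induced forests in planar graphs. arXiv:2608.13964, 2026.
\bibitem{O26} OpenAI. Paired states and Hamiltonian cycles in cubic bipartite planar graphs. Preprint, \url{https://github.com/openai/math}, 2026.
\bibitem{RSST97} N.~Robertson, D.~Sanders, P.~Seymour and R.~Thomas. The four-colour theorem. \textit{J. Combin. Theory Ser. B} 70 (1997), 2--44.
\bibitem{S71} S.~K. Stein. $B$-sets and planar maps. \textit{Pacific J. Math.} 37 (1971), 217--224.
\bibitem{W65} H.~Walther. Ein kubischer, planarer, zyklisch f\"unffach zusammenh\"angender Graph, der keinen Hamiltonkreis besitzt. \textit{Wiss. Z. Hochsch. Elektrotech. Ilmenau} 11 (1965), 163--166.
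\end{thebibliography}

\end{document}
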